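\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Hy}{\mathbb H}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\cL}{\mathcal L}
\newcommand{\lv}{\mathsf L}

\title{\bfseries Intersection points of geodesic submanifolds:\\ effective equidistribution and escape of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

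\begin{document}
\maketitle

\begin{abstract}
We prove effective equidistribution of the intersection points of totally geodesic submanifolds of any complementary dimensions in an arithmetic hyperbolic manifold, with no maximality assumption and no truncation of the cusps. The error contains a new term, logarithmic in the volumes. This term is necessary: two equidistributing sequences can have almost all of their intersection points in the cusps.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $M=\Pi\backslash\Hy^d$ be an oriented arithmetic hyperbolic manifold of dimension $d\ge3$. We study where two totally geodesic objects of dimensions $k$ and $d-k$ meet in $M$.

Torkaman and Zhang \cite[Theorem 1.1]{TZ} proved that the intersection points of closed geodesics with geodesic hypersurfaces equidistribute at a polynomial rate. For $2\le k\le d-2$ they treated maximal submanifolds, and counted only the points in a fixed compact set \cite[Theorem 1.7]{TZ}. They raised the problem of removing the compact set. We remove both restrictions at the cost of one more error term, and we show that equidistribution fails in general.

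\paragraph{Intersection of geodesic cycles.}
A \emph{plane} is a complete totally geodesic subspace of $\Hy^d$. A \emph{geodesic submanifold} of dimension $m\in[2,d-1]$ is a finite-volume quotient $S=\Pi_P\backslash P$ of an $m$-plane by its stabilizer. The planes in $\Pi P$ are its \emph{lifts}, and $N$ \emph{contains} $S$ if a lift of $N$ contains $P$. A \emph{cycle} is a geodesic submanifold or the (nonempty) sum $\gamma_T$ of the primitive closed geodesics of length $\le T$. For cycles $\Gamma,S$ of complementary dimensions, the measure $I(\Gamma,S)$ has one unit atom for each $\Pi$-orbit of transversely intersecting pairs of lifts. A superscript $1$ normalizes a nonzero measure to have mass one.

The obstruction to equidistribution is an intermediate submanifold of small volume. For a geodesic submanifold $S$ put
\[
D_j(S)=\min\{\vol(N): N\supseteq S \text{ a geodesic submanifold},\ \dim N\le \dim S+j\},\qquad D(S)=D_d(S).
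\]
Thus $D_0(S)=\vol(S)$. Also $D(S)=\vol(S)$ if $S$ is \emph{maximal}, that is, contained in no other geodesic submanifold. Put $D(\gamma_T)=e^T$, $\lv(S)=\log(2+\vol S)$, and
\[
E(\Gamma,S)=\frac{\lv(S)}{(\vol(\Gamma)\,D_1(S))^{\epsilon}}\quad\text{if $\Gamma$ is noncompact and $\dim S\ge2$},\qquad E(\Gamma,S)=0\quad\text{otherwise}.
\]
Let $\|f\|=\sup|f|+\operatorname{Lip}(f)$, and let $c_{k,d}=2\alpha_d/(\alpha_k\alpha_{d-k})$, where $\alpha_j$ is the volume of the unit $j$-sphere.

\begin{Thm}\label{thm:main}
There are $C,\epsilon>0$, depending only on $M$, with the following property. Let $1\le k\le d-1$, let $\Gamma$ and $S$ be cycles of dimensions $k$ and $d-k$, and put $E=E(\Gamma,S)+E(S,\Gamma)$. For every bounded Lipschitz function $f$ on $M$,
\begin{align}
\left|\frac{\vol(M)}{c_{k,d}\vol(\Gamma)\vol(S)}\int f\,dI(\Gamma,S)-\int f\,d\vol_S^1\right|&\le C\big(D(\Gamma)^{-\epsilon}+E\big)\|f\|,\label{eq:main1}\\
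\left|\int f\,dI^1(\Gamma,S)-\int f\,d\vol_M^1\right|&\le C\big(D(\Gamma)^{-\epsilon}+D(S)^{-\epsilon}+E\big)\|f\|.\label{eq:main2}
\end{align}
\end{Thm}

We have $E=0$ when $k=1$, and also when $\Gamma$ and $S$ are both compact. For $k=1$, \eqref{eq:main2} is \cite[Theorem 1.1]{TZ}, with smooth compactly supported functions and a weighted Sobolev norm replaced by bounded functions and the Lipschitz norm. Taking $f=1$ in \eqref{eq:main1}, in both orders, gives an asymptotic formula as soon as \emph{one} of the two cycles is large.

\begin{Cor}
For every geodesic hypersurface $S$,
\[
|I(\gamma_T,S)|=c_{1,d}\frac{\vol(\gamma_T)\vol(S)}{\vol(M)}\Big(1+O\big(\min\{e^{-\epsilon T},\vol(S)^{-\epsilon}\}\big)\Big).
\]
\end{Cor}

In the other dimensions, mass can escape only if one volume is exponentially large in a power of the other.

\begin{Cor}\label{cor:general}
Let $2\le k\le d-2$. Then $|I(\Gamma,S)|\le C\vol(\Gamma)\vol(S)(\lv(\Gamma)+\lv(S))$. If $D(\Gamma_j),D(S_j)\to\infty$, $\lv(S_j)\le\vol(\Gamma_j)^\epsilon$ and $\lv(\Gamma_j)\le\vol(S_j)^\epsilon$, then $I^1(\Gamma_j,S_j)\to\vol_M^1$.
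\end{Cor}

\begin{Rmk}\label{rmk:max}
Dropping maximality is essential in the presence of cusps. A noncompact $M$ never contains maximal submanifolds of both dimensions $k$ and $d-k$ when $2\le k\le d-2$ (Proposition \ref{prop:max}).
\end{Rmk}

\paragraph{Counterexamples.}
One would expect $I^1(\Gamma_j,S_j)\to\vol_M^1$ whenever both sequences equidistribute. This is false in every cusped $M$ and for every $2\le k\le d-2$.

\begin{Thm}\label{thm:escape}
Let $M$ be noncompact and $2\le k\le d-2$.
\begin{enumerate}
\item Let $\Gamma$ and $N$ be geodesic submanifolds of dimensions $k$ and $d-k+1$, with lifts whose intersection is a geodesic ending at a cusp. There is $c>0$, depending only on $M$ and $N$, such that every geodesic hypersurface $S$ of $N$ with $\vol(S)\ge1/c$ satisfies $|I(\Gamma,S)|\ge c\vol(S)\lv(S)$.
\item For each $\eta>0$ there are $\Gamma_j,S_j$ with $D(\Gamma_j),D(S_j)\to\infty$ and $\lv(S_j)\le\vol(\Gamma_j)^{1+\eta}$, such that $I^1(\Gamma_j,S_j)$ of any compact set tends to $0$.
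\end{enumerate}
\end{Thm}

By (1), the logarithm in Theorem \ref{thm:main} and Corollary \ref{cor:general} cannot be replaced by a function of slower growth. By (2), the growth condition in Corollary \ref{cor:general} is optimal apart from the value of $\epsilon$. We do not compute $\epsilon$, and we do not determine its best value.

\paragraph{Joint equidistribution.}
Recording the two tangent spaces at each intersection point lifts $I(\Gamma,S)$ to a measure $\hat I(\Gamma,S)$ on the bundle of pairs $(\xi,\xi')$ of subspaces of dimensions $k$ and $d-k$ in a common tangent space. Let $[\xi,\xi']$ be the absolute determinant of the union of orthonormal bases of $\xi$ and $\xi'$. Let $d\xi$ be the invariant probability measure on a Grassmannian, and $\mu_S$ the distribution of the tangent spaces of $S$.

\begin{Thm}\label{thm:joint}
In the setting of Theorem \ref{thm:main}, every bounded Lipschitz function $f$ on this bundle satisfies
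\[
\left|\frac{\vol(M)}{\vol(\Gamma)\vol(S)}\int f\,d\hat I(\Gamma,S)-\iint f(\xi,\xi')[\xi,\xi']\,d\xi\,d\mu_S(\xi')\right|\le C\big(D(\Gamma)^{-\epsilon}+E\big)\|f\|.
\]
\end{Thm}
By Theorem \ref{thm:equi}, one may replace $\mu_S$ by the Liouville measure at a cost of $O(D(S)^{-\epsilon}\|f\|)$. This extends \cite[Theorem 1.10]{TZ} to cusped manifolds.

\paragraph{Discussion on related works.}
The closest work is \cite{TZ}. We take from it the division of the cuspidal part of a submanifold into caps and tubes. The use of an intersection kernel comes from \cite{TZ} and Jung--Sardari \cite{JS}. Escape of intersection points for closed geodesics on surfaces is studied in \cite{To,TZ}. Tayou and Tholozan \cite{TT} prove local equidistribution, without a rate, for intersections with locally homogeneous subspaces. A sharp rate for the closed geodesics themselves on a compact surface is in \cite{JPZ}.

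Effective equidistribution of closed orbits of semisimple groups is due to Einsiedler--Margulis--Venkatesh \cite{EMV}. Centralizers are allowed by Einsiedler--Wirth \cite{EW} and Wieser \cite{W}, and compact adelic quotients are treated in \cite{ELMW}. Wieser's theorem concerns groups without compact factors and equidistribution in the whole space. We need compact factors, for the Weil restriction subspaces of \cite{BBKS}, and we need information at intermediate dimensions. So in \S\ref{sec:equi} we prove what we need for cusped $M$, following the strategy of \cite{EMV}.

The main new ingredient is the bound on caps in \S\ref{sec:cusp}. For most primes $p$, caps of radius $R$ force many caps of radius $R/p$, and Chebyshev's method of weighting by $\log p$ turns this into a sharp estimate. The comparison of a spinor genus with its genus used there goes back to Kneser \cite{Kn}.

\paragraph{Conventions.}
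Constants implied by $O$, $\ll$ and $\asymp$ depend only on $M$. So do the small constant $\epsilon>0$ and the large constant $A$, which may change from line to line.

\section{The intersection kernel}\label{sec:kernel}

\paragraph{Planes and measures.}
We use the hyperboloid model in $\R^{d,1}$ and identify a plane with its linear span. Let $L_m$ be the Liouville probability measure on the bundle of $m$-dimensional tangent subspaces of $M$. For a cycle $S$ of dimension $m$ put $\nu_S=\vol(S)^{-1}\sum_P\delta_P$, summed over the lifts of $S$. The lift of $\mu_S$ to $\Hy^d$ is $\int\vol_P\,d\nu_S(P)$. Let $\lambda_m$ be the invariant measure on $m$-planes that is related to $L_m$ in the same way. Put
\[
\dist(\mu,\mu')=\sup_{\|f\|\le1}|\mu(f)-\mu'(f)|,\qquad \Theta(S)=\dist(\mu_S,L_m).
\]

\paragraph{Caps and tubes.}
Choose a $\Pi$-invariant set $\mathcal W$ of future-pointing isotropic vectors, one for each parabolic point, such that the horoballs $\{y_w>1/2\}$ are disjoint. Here $y_w(z)=|\langle z,w\rangle|^{-1}$ is the last coordinate in an upper half-space model with $w$ at infinity. The \emph{height} is $y=\max(1,\sup_w y_w)$, and $y\equiv1$ if $M$ is closed.

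For a lift $P$ of $S$ and $w\in\mathcal W$, put $R=\sup_Py_w$. The $\Pi$-orbit of $(P,w)$ is a \emph{cap of radius $R$} if $R<\infty$, and a \emph{tube} if $R=\infty$. Its \emph{weight} is the volume of $\{z\in P:1\le y_w(z)\le2\}$ modulo the stabilizer of $(P,w)$. A cap is a Euclidean hemisphere, so it has weight $\asymp R^{m-1}$ when $R\ge4$. For $Y\ge4$ put
\[
v_S(Y)=\frac{\text{total weight of caps and tubes with }R\ge Y}{\vol(S)},\qquad \tau_S=v_S(\infty),\qquad v_S^\circ=v_S-\tau_S.
\]
Then $v_S\le1$, and $\tau_S=0$ if $S$ is compact. By \cite[Proposition 4.4]{TZ}, $\gamma_T$ has $O(e^{(d-1)T}R^{-d})$ caps with radius in $[R,R+1)$. Since $\vol(\gamma_T)\asymp e^{(d-1)T}$ \cite{MMO}, we get
\begin{equation}\label{eq:geod}
v_{\gamma_T}(Y)\ll Y^{1-d}\le Y^{-2}.
\end{equation}

\begin{Lemma}\label{lem:count}
Let $n_S(x)=\nu_S\{P:d(x,P)\le1\}$.
\begin{enumerate}
\item On each compact subset of $M$, $n_S$ is bounded independently of $S$.
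\item If $y=y(x)\ge12$, the caps at the cusp of $x$ contribute $O(y^{d-m}v^\circ_S(y/3))$ to $n_S(x)$, and the tubes contribute $O(y^{d-m}\tau_S)$.
\item $\int_{y(x)>Y}n_S(x)\,dx\ll1/Y$ and $\mu_S(y>Y)\ll1/Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Each plane counted has volume $\gg1$ in $B(x,2)$, and this ball maps to $M$ with bounded multiplicity.

(2) A plane counted has $R\ge y/3$. Its part between heights $1$ and $2$ has volume $\gg y^{m-1}$ within Euclidean distance $O(y)$ of $x$. This part of the slab $\{1\le y_w\le 2\}$ maps to $M$ with multiplicity $O(y^{d-1})$. So a cap or tube of weight $\omega$ accounts for $O(\omega y^{d-m})$ planes.

(3) By (2), the integral is $\ll\int_Y^\infty y^{-m}v_S(y/3)\,dy$ for $Y\ge12$. Use $v_S\le1$ if $m\ge2$, and \eqref{eq:geod} if $m=1$. Finally, $\mu_S(y>3Y)$ is at most a constant times this integral.
\end{proof}

A point $x\in\Hy^d$ defines a Euclidean norm on $\R^{d,1}$. We use it to measure distances between planes passing near $x$.

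\begin{Lemma}\label{lem:local}
If $F$ is a Lipschitz function on $m$-planes, supported on $\{d(x,P)\le2\}$, then $|\nu_S(F)-\lambda_m(F)|\ll y(x)^{d-1}\Theta(S)\|F\|$.
\end{Lemma}
\begin{proof}
Let $x_P$ be the point of $P$ nearest to $x$. Let $\psi$ be a radial bump function of integral one on the unit ball of $\Hy^m$. The function $(z,T_zP)\mapsto F(P)\psi(d(z,x_P))$ is supported over $B(x,3)$. Its sum over $\Pi$ has norm $\ll y(x)^{d-1}\|F\|$, and has integrals $\nu_S(F)$ and $\lambda_m(F)$ against $\mu_S$ and $L_m$.
\end{proof}

\paragraph{Intersection kernel.}
Fix $f$ as in Theorem \ref{thm:joint}, with $\|f\|\le1$. Fix a radial bump function $\varphi\ge0$ of integral one on the unit ball of $\Hy^d$. Put
\[
K_x(P,P')=\varphi(d(x,z))\,f(T_zP,T_zP')
\]
if $P$ and $P'$ meet transversely at $z$, and $K_x(P,P')=0$ otherwise. Write $K_x(\nu,\nu')=\iint K_x\,d\nu\,d\nu'$. Unfolding gives
\begin{equation}\label{eq:unfold}
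\frac{\int f\,d\hat I(\Gamma,S)}{\vol(\Gamma)\vol(S)}=\int_MK_x(\nu_\Gamma,\nu_S)\,dx.
\end{equation}
By the Crofton--Poincar\'e formula \cite{Sa}, in the coordinates $(z,\xi)=(P\cap P',T_zP)$ the measure $\lambda_k$ on planes transverse to $P'$ is $\vol(M)^{-1}[\xi,T_zP']\,d\xi\,d\vol_{P'}(z)$. Also $\int[\xi,\xi']\,d\xi=c_{k,d}$. Hence
\begin{equation}\label{eq:crofton}
\int_MK_x(\lambda_k,\nu_S)\,dx=\frac1{\vol(M)}\iint f(\xi,\xi')[\xi,\xi']\,d\xi\,d\mu_S(\xi').
\end{equation}

\begin{Prop}\label{prop:kernel}
$|K_x(\nu_\Gamma-\lambda_k,\nu_S)|\ll y(x)^{d-1}\Theta(\Gamma)^\epsilon\, n_S(x)$.
\end{Prop}
\begin{proof}
Fix $P'$ with $d(x,P')\le1$. Let $J(P)$ be the Euclidean norm of the wedge product of orthonormal bases of $P^\perp$ and $P'^\perp$. Where $J\ne0$, the two spans meet in a line, which depends on $P$ with derivative $O(1/J)$. So $K_x(\cdot,P')$ has local Lipschitz constant $O(1/J)$ there.

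The function $J^2$ is real analytic and not identically zero. Hence
\[
\lambda_k\{P:d(x,P)\le2,\ J(P)\le3\rho\}\ll\rho^\epsilon .
\]
This is uniform in $P'$, since a bounded isometry moves $P'$ to a fixed plane through $x$.

Use a cutoff in $J/\rho$ to write $K_x(\cdot,P')=F_1+F_2$, with $\|F_1\|\ll1/\rho$ and $F_2$ supported in $\{J\le2\rho\}$. Then $|F_2|\le F_3$ for a function with $\|F_3\|\ll1/\rho$ and $\lambda_k(F_3)\ll\rho^\epsilon$. Lemma \ref{lem:local}, applied to $F_1$ and $F_3$, bounds the integral of $K_x(\cdot,P')$ against $\nu_\Gamma-\lambda_k$ by $O(y(x)^{d-1}\Theta(\Gamma)/\rho+\rho^\epsilon)$. Take $\rho=\Theta(\Gamma)^{1/2}$ and integrate over $P'$.
\end{proof}

\section{Effective equidistribution of geodesic submanifolds}\label{sec:equi}

\begin{Thm}\label{thm:equi}
Every cycle $S$ satisfies $\Theta(S)\ll D(S)^{-\epsilon}$.
\end{Thm}

\begin{Thm}\label{thm:vertical}
Let $M$ be noncompact, $S$ a geodesic submanifold of dimension $m$, and $1\le j\le d-m$. Then $v_S(Y)\ll Y^{-j}$ for $4\le Y\le D_{j-1}(S)^\epsilon$.
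\end{Thm}

\subsection{Heights}\label{sec:heights}
Until \S\ref{sec:proofs}, $M$ is noncompact. Then $\Pi$ is commensurable with $\Pi_0=\SO(\cL)\cap G$, where $\cL$ is an integral lattice in a rational quadratic space $V$ with $V_\R=\R^{d,1}$, and $G=\SO^+(d,1)$ (see \cite{BBKS}). We take $\cL$ to be a multiple of a maximal lattice. Its genus then consists of one class \cite[\S\S91, 102, 104]{OM}. If the multiple is large, the primitive future-pointing isotropic vectors of $\cL$ can serve as $\mathcal W$ for $\Pi_0$.

Passing to a commensurable lattice, or rescaling the vectors of $\mathcal W$, changes $\vol(S)$, $D_j(S)$, $v_S$, $v_S^\circ$ and the argument $Y$ by bounded factors. So here and in \S\ref{sec:cusp} we work on the orbifold $\Pi_0\backslash\Hy^d$, to which Lemma \ref{lem:count} also applies.

Put $X=\Pi_0\backslash G$, with a metric that comes from a left $G$-invariant and right $\SO(d)$-invariant metric on $G$. By Lemma \ref{lem:count}, there is a compact set $X_0=\{y\le Y_0\}$ with $\mu_S(y\le Y_0)\ge0.99$ for all $S$. We represent its points by bounded elements of $G$.

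Let $\R^{n,1}$ be the span of the basis vectors $e_0,\dots,e_n$, with $e_0$ timelike. Put $H_n=\SO^+(n,1)$, and let $C_n=\SO(d-n)$ act on the orthogonal complement. For $n\ge2$, each isotropic $w\in\R^{n,1}$ is fixed by a one-parameter unipotent subgroup of $H_n$ with
\begin{equation}\label{eq:unip}
u_sv=-\tfrac12s^2\langle v,w\rangle w+O(s|v|)\qquad(s\ge1).
\end{equation}

Call a plane $W$ of dimension $m\in[2,d-1]$ \emph{special} if it is a full eigenspace of a self-adjoint $\beta\in\operatorname{End}(\cL)$. Such a $\beta$ is diagonalizable over $\R$, because $W^\perp$ is definite. Let $\hgt(W)$ be the least spectral radius of such a $\beta$. If $W$ meets a fixed compact subset of $\Hy^d$, the spectral radius is $\asymp\|\beta\|$.

Let $\alpha$ be the eigenvalue on $W$ and $\chi$ the minimal polynomial of $\beta$. The orthogonal projection onto $W$ is
\begin{equation}\label{eq:proj}
\mathrm{pr}_W=\chi_1(\beta)/\chi'(\alpha),\qquad \chi_1(t)=\chi(t)/(t-\alpha).
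\end{equation}
Put $K=\Q(\alpha)\subset\R$ and $r=[K:\Q]$. The Galois conjugates of $W$ are eigenspaces of $\beta$, so they are mutually orthogonal. Their sum is defined over $\Q$, and we get an orthogonal splitting $V=V'\oplus V''$. Here $V'$ is a $K$-vector space of dimension $m+1$, on which the form is $\Tr_{K/\Q}b$ for a $K$-bilinear form $b$. The completion of $(V',b)$ at the given embedding of $K$ is $W$. Its other real completions, and $V''$, are positive definite. Put $\bH=\SO(V',b)$, acting trivially on $V''$, and let $\bH_\infty$ be the identity component of $\bH(K\otimes\R)$. This is $\SO^+(W)$ times a compact group.

\begin{Lemma}[Closing lemma]\label{lem:closing}
There are a neighborhood $\mathcal O$ of $1\in G$ and a constant $A$ with the following property. Let $2\le n<d$, let $g\in G$ be bounded, let $B$ be large, and let $0\le\delta\le B^{-A}$. Let $Z\subset\mathcal O$ lie within distance $\delta$ of $H_nC_n$. Suppose some probability measure on $X$ gives mass $\ge1/B$ to $\Pi_0gZu$ for every $u\in H_n$ with $\|u\|\le B^3$. Then there is a special $n$-plane of height $\le B^A$ within distance $\delta B^A$ of $g\R^{n,1}$.
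\end{Lemma}
\begin{proof}
Fix an isotropic basis $w_0,\dots,w_n$ of $\R^{n,1}$, corresponding unipotent groups $u^i_s$, and a large constant $s_0$. For each $i$, two of the sets $\Pi_0gZu^i_{js_0}$, $0\le j\le B$, must meet. This gives $\gamma_i\in\Pi_0$ with
\[
g^{-1}\gamma_ig\in Zu^i_sZ^{-1},\qquad s_0\le s\le s_0B.
\]
So $\|\gamma_i\|\ll B^2$, and the commutator of $\gamma_i$ with the projection $\pi$ onto $g\R^{n,1}$ is $O(\delta B^2)$.

Let $\mathcal Z$ be the real space of self-adjoint operators commuting with all $\gamma_i$. It is cut out by linear equations with integer coefficients of size $O(B^2)$. By Cramer's rule it has an integral basis of norm $B^{O(1)}$, and it contains an element within $\delta B^{O(1)}$ of $\pi$. Let $W$ be the spectral subspace of that element for the eigenvalues near $1$. Then $W$ is an $n$-plane within $\delta B^{O(1)}$ of $g\R^{n,1}$, and each $\gamma_i$ preserves it. In particular $\mathrm{pr}_W\in\mathcal Z$.

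Take indices modulo $n+1$. If $s_0$ is large and $\mathcal O$ is small, \eqref{eq:unip} shows that a multiple of $\gamma_i\gamma_{i+1}$ is close to the rank one operator $\langle\cdot,gw_{i+1}\rangle gw_i$, which has nonzero trace. So $\gamma_i\gamma_{i+1}$ has a simple eigenvalue of modulus $>1$, with an eigenvector $w_i'$ close to $gw_i$. As $W^\perp$ is invariant and definite, $w_i'\in W$. The $w_i'$ form a basis of $W$, and $\langle w_i',w_j'\rangle\ne0$ for $i\ne j$.

Each $\beta\in\mathcal Z$ has every $w_i'$ as an eigenvector. Being self-adjoint, it acts on $W$ as a scalar $\alpha(\beta)$. The polynomial $\det\big((\beta-\alpha(\beta))|_{W^\perp}\big)$ on $\mathcal Z$ has degree $\le d$ and is nonzero at $\mathrm{pr}_W$. So it is nonzero at some combination of the integral basis with coefficients in $\{0,\dots,d\}$. That combination has $W$ as a full eigenspace.
\end{proof}

\begin{Lemma}\label{lem:height}
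\begin{enumerate}
\item The special planes of height $\le B$ that meet a fixed compact set number $O(B^A)$, and are at mutual distances $\gg B^{-A}$.
\item A plane $W$ is special if and only if it is a lift of a geodesic submanifold $S$. In that case $\vol(S)\ll\hgt(W)^A$ and $\hgt(W)\ll\vol(S)^A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) There are $O(B^A)$ operators $\beta$, and each determines at most one plane. By \eqref{eq:proj}, the entries of $\mathrm{pr}_W$ in a basis of $\cL$ are algebraic numbers of bounded degree and height $O(B^A)$. Liouville's inequality gives the separation.

(2) If $W$ is special, its stabilizer has finite covolume by the Borel--Harish-Chandra theorem for $\bH$. Since most of $S$ lies in $\{y\le Y_0\}$, its volume is at most a constant times the number of lifts meeting a fixed compact set. Now use (1).

Conversely, given $S$, choose a bounded $g$ such that $g\R^{m,1}$ is a lift of $S$. The orbit $\Pi_0gH_mC_m$ has volume $\asymp\vol(S)$. Apply Lemma \ref{lem:closing} to its invariant probability measure, with $\delta=0$, $Z=\mathcal O\cap H_mC_m$ and $B\asymp\vol(S)$.
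\end{proof}

\subsection{Almost invariance}
Let $S$ have the lift $W=g\R^{m,1}$, and let $\mu$ be the Haar probability measure on $\Pi_0\bH_\infty g\subset X$. It is $H_m$-invariant and projects to $\mu_S$. Changing $g$ by $c\in C_m$ replaces $\mu$ by its right translate $\mu c$. Fix an isotropic $w\in\R^{m,1}$, with unipotent group $u_s\subset H_m$.

The space carrying $\mu$ is covered by a congruence quotient of $\operatorname{Spin}(V',b)(K\otimes\R)$. Property $(\tau)$, in the form that is uniform over groups and number fields (see \cite[\S4]{EMMV}), gives a spectral gap for $H_m$ on $L^2_0(\mu)$ that does not depend on $S$. Thus
\begin{equation}\label{eq:tau}
\Big|\int f(xu_s)f(x)\,d\mu(x)-\mu(f)^2\Big|\ll(1+|s|)^{-\epsilon}\|f\|^2 .
\end{equation}

Let $\mathcal B_n$ be the unit ball of $H_n$. Say that $S$ is \emph{$(n,\eta)$-invariant} if, for some choice of $g$, we have $\dist(\mu h,\mu)\le\eta$ for all $h\in\mathcal B_n$. Writing a general $h\in H_n$ as a product of $O(1+\log\|h\|)$ such elements, we then get $\dist(\mu h,\mu)\ll\eta\|h\|^A$.

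\begin{Prop}\label{prop:step}
There are constants $a,A,\epsilon$ such that the following holds for small $\rho$. If $m\le n<d$ and $S$ is $(n,\rho^{4a})$-invariant, then either $S$ is $(n+1,\rho^\epsilon)$-invariant or $D_{n-m}(S)\le\rho^{-A}$.
\end{Prop}
\begin{proof}
Put $\delta=\rho^a$. We fix $a$ last. The other exponents in the proof do not depend on it.

\emph{Step 1: Generic points.} Let $\mathcal D_t(x)$ be the distance from $\mu$ to the uniform measure on $\{xu_s:t\le s\le t+\sqrt t\}$. Take a partition of unity on $\{y\le1/\vartheta\}$ by $O(\vartheta^{-A})$ functions of norm $O(\vartheta^{-A})$, with supports of diameter $\le\vartheta$. Apply \eqref{eq:tau} to each of them, and Lemma \ref{lem:count}(3) to the remainder. This gives $\int\mathcal D_t\,d\mu\ll\vartheta+\vartheta^{-A}t^{-\epsilon}$. Hence $\int\mathcal D_t\,d\mu\ll t^{-2\kappa}$ for some constant $\kappa\in(0,1)$.

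Call $x$ \emph{generic} if $\mathcal D_t(x)\le t^{-\kappa}$ for every power of two $t\in[\rho^{-1/4},\delta^{-1}]$. Since $\|\mathcal D_t\|\ll t^2$, for each $h\in\mathcal B_n$ we have
\[
\mu\{x:xh\text{ is not generic}\}\ll\sum_t t^\kappa(t^{-2\kappa}+\delta^4t^2)\ll\rho^{\kappa/4}+\delta .
\]
Let $X'$ be the set of $x\in\Pi_0\bH_\infty g$ such that $xh$ is generic for $99\%$ of $h\in\mathcal B_n$. By Fubini's theorem, $\mu(X')\ge0.99$.

The $H_n$-invariant complement to the Lie algebra of $H_nC_n$ is $\operatorname{Hom}(\R^{n,1},(\R^{n,1})^\perp)$, and $\operatorname{Ad}(h^{-1})\phi=\phi h$ for $h\in H_n$. Two points of a ball of radius $\rho$ in $X$ are related by
\begin{equation}\label{eq:disp}
x'=xh_0\exp(\phi)c,\qquad h_0\in H_n,\quad c\in C_n,
\end{equation}
where $h_0$, $\exp(\phi)$ and $c$ are within $O(\rho)$ of the identity.

\emph{Step 2: A transversal pair gives more invariance.} Suppose that \eqref{eq:disp} holds for some $x,x'\in X'$ with $|\phi|\ge\delta$. The vectors $hw$, $h\in\mathcal B_n$, span $\R^{n,1}$. By analyticity and compactness, $|\phi(hw)|\gg|\phi|$ for $90\%$ of $h\in\mathcal B_n$. So we can choose such an $h$ for which $x_1=xh_0h$ and $x_2=x'h$ are both generic. Then
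\[
x_2u_s=x_1u_s\exp(\phi hu_s)c.
\]
Choose a power of two $t$ with $1\le t^2|\phi(hw)|<4$. It lies in the range of Step 1, and $t\gg\rho^{-1/2}$. Put $e=-\frac12t^2\phi(hw)$, so that $|e|\asymp1$. By \eqref{eq:unip},
\[
\phi hu_s=\langle\cdot,w\rangle e+O(t^{-1/2})\qquad(t\le s\le t+\sqrt t).
\]
Genericity of $x_1$ and $x_2$ now shows that $\exp(\langle\cdot,w\rangle e)$ moves $\mu$ by $O(\rho^\epsilon)$.

Translating $\mu$ by an element of $C_n$, we may assume $e\in\R e_{n+1}$. Conjugation by the diagonal subgroup of $H_m$ rescales $e$. So every $\exp(\sigma\langle\cdot,w\rangle e)$ with $\sigma\in[1,2]$ moves $\mu$ by $O(\rho^\epsilon)$, and by taking differences the same holds for $|\sigma|\le1$. The $H_n$-conjugates of this direction, with the Lie algebra of $H_n$, span the Lie algebra of $H_{n+1}$. Hence each element of $\mathcal B_{n+1}$ is a product of boundedly many elements that move $\mu$ by $O(\rho^\epsilon)$. This is the first alternative.

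\emph{Step 3: Otherwise $\mu$ concentrates near special planes.} Suppose instead that $|\phi|<\delta$ whenever $x,x'\in X'$ lie in a ball of radius $\rho$. Cover $X_0$ by $O(\rho^{-\dim G})$ such balls. Discard those in which $X'$ has mass less than $2/B$, where $B=\rho^{-\dim G-1}$. The mass lost is $O(\rho)$.

In a remaining ball choose $\Pi_0g_1\in X'$ with $g_1$ bounded. The $\delta$-neighborhood of the part of $X'$ in this ball has the form $\Pi_0g_1Z$, where $Z\subset\mathcal O$ lies within $O(\delta)$ of $H_nC_n$. Testing almost invariance on a function of norm $O(1/\delta)$ gives
\[
\mu(\Pi_0g_1Zu)\ge 2/B-O(\delta^3\|u\|^A)\ge1/B\qquad(u\in H_n,\ \|u\|\le B^3),
\]
if $a$ is large. So Lemma \ref{lem:closing} applies.

Let $\Omega$ be the set of $x=\Pi_0g_x\in X_0$ in the orbit carrying $\mu$ for which $g_x\R^{n,1}$ is within $\delta\rho^{-A}$ of a special $n$-plane $W_x$ of height $\le\rho^{-A}$. We have shown that $\mu(\Omega)\ge0.9$. If $a$ is large, Lemma \ref{lem:height}(1) shows that $W_x$ is unique, even when the allowed distance is multiplied by a constant.

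\emph{Step 4: One of these planes contains a lift of $S$.} For $x\in\Omega$ let $\psi_x$ be the restriction of $\mathrm{pr}_{W_x^\perp}\circ g_x$ to $\R^{m,1}$, and let $|\psi_x|$ be its Hilbert--Schmidt norm. Let $h=k_1h_1k_2$, where $k_1,k_2$ are independent and uniform in $\SO(m)$ and $h_1\in H_m$ is a fixed long translation. Then $h^{-1}$ has the same law as $h$. If $h_1$ is long enough, each nonzero linear map $\psi$ on $\R^{m,1}$ satisfies $|\psi h|>|\psi|$ with probability $\ge0.9$.

Take $x$ with law $\mu$, independent of $h$. The pairs $(x,xh)$ and $(xh,x)$ have the same law. So the event
\[
x\in\Omega,\qquad xh\in\Omega,\qquad|\psi_{xh}|>|\psi_x|
\]
has probability $\le1/2$. When $x,xh\in\Omega$, uniqueness of $W_x$ gives $|\psi_{xh}|=|\psi_xh|$. If $\psi_x$ never vanished on $\Omega$, the event would therefore have probability $\ge0.7$. So $\psi_x=0$ for some $x$, and $W_x$ contains a lift of $S$. Lemma \ref{lem:height}(2) gives the second alternative.
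\end{proof}

Every $S$ is $(m,0)$-invariant, and $D_j(S)$ is nonincreasing in $j$. Applying Proposition \ref{prop:step} repeatedly, with $\rho$ a small power of $1/D_{n-m}(S)$, we find that
\begin{equation}\label{eq:inv}
S\text{ is }\big(m+j,\,O(D_{j-1}(S)^{-\epsilon})\big)\text{-invariant for }1\le j\le d-m.
\end{equation}

\subsection{Proofs of the equidistribution results}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{thm:vertical}]
At height $y$, a plane of radius $R$ makes an angle $\theta$ with the vertical, where $\sin\theta=y/R$. Choose $0\le F\le1$ on $X$ with $\|F\|\ll Y$, equal to $1$ where $1\le y_w\le2$ and $\sin\theta\le2/Y$, and supported where $y_w>1/2$ and $\sin\theta\le4/Y$. Here $\theta$ refers to the span of the first $m$ vectors of the frame. Then $v_S(Y)\le\mu(F)$.

A random $m$-dimensional subspace of $\R^{m+j}$ lies within angle $\theta$ of a given direction with probability $O(\theta^j)$. Averaging $F$ over $\SO(m+j)\subset H_{m+j}$ and using \eqref{eq:inv}, we get $\mu(F)\ll Y^{-j}+YD_{j-1}(S)^{-\epsilon}$.
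\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
\emph{Closed geodesics.} By \cite[Theorem 5.1]{MMO} (see \cite[Theorem 3.1]{TZ}), $\mu_{\gamma_T}(f)-L_1(f)=O(e^{-\epsilon T}\operatorname{Sob}(f))$ for smooth $f$ and a fixed Sobolev norm. Given $\|f\|\le1$, cut $f$ off at height $Y$ and smooth it at scale $1/Y$. This changes both integrals by $O(1/Y)$, by Lemma \ref{lem:count}(3), and the Sobolev norm becomes $O(Y^A)$. Take $Y$ to be a small power of $e^T$.

For submanifolds, let $\mu_X$ be the Haar probability measure on a congruence quotient $X$. We first prove
\begin{equation}\label{eq:cong}
\dist(\mu,\mu_X)\ll D(S)^{-\epsilon}.
\end{equation}

\emph{Noncompact $M$.} Let $\|f\|\le1$. Let $f_i$ be the $i$-fold right convolution of $f$ with a fixed smooth probability density on $\mathcal B_d$. By \eqref{eq:inv}, $|\mu(f_i)-\mu(f)|\ll e^{Ai}D(S)^{-\epsilon}$. The spectral gap of $L^2(X)$ gives $\|f_i-\mu_X(f)\|_{L^2}\ll e^{-\epsilon i}$. One more convolution gives $|f_{i+1}(x)-\mu_X(f)|\ll y(x)^de^{-\epsilon i}$. Use Lemma \ref{lem:count}(3) and optimize $i$.

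\emph{Closed $M$.} Let $\mathbf G$ be the simply connected, anisotropic, almost $\Q$-simple group defining the commensurability class. Thus $\mathbf G(\R)$ is $\operatorname{Spin}(d,1)$ times a compact group. Let $\Pi_0$ be the image in $G$ of a congruence subgroup, and let $W=g\R^{m,1}$ be a lift of $S$ with $g$ bounded. Let $\bH$ be the smallest $\Q$-subgroup whose real points contain $\operatorname{Spin}(W)$. By Borel density it preserves $W$, and so it is almost $\Q$-simple. By strong approximation, the $g$-translate of the adelic orbit of its simply connected cover projects to the Haar measure $\mu$ on $\Pi_0\bH(\R)^+g$, and $\mu$ projects to $\mu_S$.

For a $\Q$-subgroup $\mathbf M$, let $v_{\mathbf M}$ be a primitive integral vector on the top exterior power of its Lie algebra. In this setting \cite[Theorem 1.1]{ELMW} states that $\dist(\mu,\mu_X)\ll(\min\|v_{\mathbf M}\|)^{-\epsilon}$, the minimum being over semisimple $\Q$-groups $\bH\subseteq\mathbf M\subsetneq\mathbf G$.

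The image of $\mathbf M(\R)^+$ in $G$ is $\SO^+(W')$ times a compact group, for a plane $W'\supseteq W$ \cite[Lemma 3.2]{BFMS}. This plane is proper because $\mathbf G$ is almost $\Q$-simple, and it is a lift of a geodesic submanifold $N$. If $\gamma W'$ meets a fixed compact set, then $\gamma$ is a bounded element times an element of $\SO^+(W')$. So the integral vector $\gamma v_{\mathbf M}$, which determines $\gamma W'$, has norm $O(\|v_{\mathbf M}\|)$. Hence $D(S)\ll\vol(N)\ll\|v_{\mathbf M}\|^A$, and \eqref{eq:cong} follows.

\emph{From $\Pi_0$ to $\Pi$.} We use the argument of \cite[\S1.6.1]{EMV}. Let $\mu'$ be the Haar probability measure on the corresponding orbit in $X_1=(\Pi\cap\Pi_0)\backslash G$. It projects to $\mu$ and to $\mu_S$. Summing over the fibers of $X_1\to X$, \eqref{eq:cong} gives $\mu'(F)\ll\mu_{X_1}(F)+D(S)^{-\epsilon}\|F\|$ for $F\ge0$. Given $\|f\|\le1$ with $\mu_{X_1}(f)=0$, take $F(x)=|\frac1t\int_0^tf(xu_s)\,ds|^2$. Decay of matrix coefficients on $X_1$ yields
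\[
|\mu'(f)|^2\le\mu'(F)\ll t^{-\epsilon}+t^2D(S)^{-\epsilon}.
\]
Take $t$ to be a small power of $D(S)$.
\end{proof}

\section{Intersection points in cuspidal neighborhoods}\label{sec:cusp}
In this section $M$ is noncompact and $S$ is a geodesic submanifold of dimension $m$. The next theorem is what controls the intersection points in the cusps.

\begin{Thm}\label{thm:cusp}
For all $Y\ge4$:
\begin{enumerate}
\item $\tau_S\ll\vol(S)^{-\epsilon}$;
\item $v_S^\circ(Y)\ll Y^{-1}\log Y$;
\item if $m\le d-2$, then $\int_Y^\infty v_S^\circ(y)\,dy\ll Y^{-1}+D_1(S)^{-\epsilon}\lv(S)$.
\end{enumerate}
\end{Thm}

Theorem \ref{thm:vertical} handles radii up to a small power of the volume. The following proposition reduces all larger radii to these.

\begin{Prop}\label{prop:amplify}
There is a finite family of geodesic $m$-submanifolds $S_c$, with $\vol(S_c)\asymp\vol(S)$ and $D_1(S_c)\gg D_1(S)^\epsilon$, such that
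\[
\int_Y^\infty v_S^\circ(y)\,dy\ll \lv(S)\,Y\max_c v_{S_c}(Y)\qquad(Y\ge4).
\]
\end{Prop}

The case $Y=4$ says that $\sum R^m\ll\vol(S)\lv(S)$, summed over the caps of radius $R\ge4$. Comparing volumes alone bounds only $\sum R^{m-1}$.

\begin{proof}
Let $W$ be a lift of $S$. Use the notation of \S\ref{sec:heights}, with $\beta$ of least spectral radius. Put $\Delta=|2\det(\cL)\operatorname{disc}(\chi)|$. By Lemma \ref{lem:height}, $\log\Delta\ll\lv(S)$.

\emph{Step 1: The genus of $S$.} Let $\A$ be the ring of finite adeles of $K$. Let $U\subset\bH(\A)$ be the stabilizer of $\cL$, and normalize Haar measure by $\vol(U)=1$. Put $\bH(K)_+=\bH(K)\cap\bH_\infty$. By strong approximation for the spin group, the spinor norm $\operatorname{sn}$ identifies
\[
\mathcal C=\bH(K)_+\backslash\bH(\A)/U\quad\text{with}\quad\A^\times/K_+^\times\operatorname{sn}(U),
\]
where $K_+^\times$ is the group of totally positive elements \cite[\S\S101--104]{OM}. So $\mathcal C$ is a finite abelian group, and the class map $h\mapsto[h]$ is a homomorphism.

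For $c=[h]$, let $\Lambda_c$ be the stabilizer of the lattice $h\cL$ in $\bH(K)_+$. The lattice $h\cL$ lies in the genus of $\cL$, so it is isometric to $\cL$. An isometry that preserves the future cone carries $W$ to a lift of a geodesic submanifold $S_c$. We take $S_1=S$.

An isometry of $h\cL$ that preserves $W$ preserves each conjugate of $W$. So it is a $K$-linear isometry of $b$ on $V'$. On the definite space $V''$ such isometries act through a finite group of bounded order. Hence $\Lambda_c$ has bounded index in the stabilizer of $W$. The spaces $\Lambda_c\backslash\bH_\infty$ correspond to the fibers of the class map on $\bH(K)_+\backslash(\bH_\infty\times\bH(\A))$. Right translations permute these fibers, so they have equal volumes. Thus $\vol(S_c)\asymp\vol(S)$.

A rational self-adjoint operator that is scalar on $W$ commutes with $\SO(W)$ and its conjugates, and hence with $\bH$. So it preserves $h\cL$ if and only if it preserves $\cL$. A plane containing $W$ therefore has the same height for both lattices. Lemma \ref{lem:height} gives $D_1(S_c)\gg D_1(S)^\epsilon$.

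\emph{Step 2: Counting caps.} Write an isotropic vector $w\notin W$ of $V$ as $w=w'+w''$ according to $V=V'\oplus V''$. Put $\zeta(w)=b(w',w')\in K$. This is the square of the projection of $w$ to $W$. So $\zeta=\zeta(w)$ is negative, and the cap $(W,w)$ has radius $R(\zeta)=|\zeta|^{-1/2}$. In the identity $\Tr\zeta+\langle w'',w''\rangle=0$, all terms other than $\zeta$ are nonnegative. Hence all conjugates of $\zeta$ have absolute value $\le|\zeta|$. Since $\beta$ preserves every $h\cL$, \eqref{eq:proj} shows that
\begin{equation}\label{eq:integral}
\Delta\,\zeta(w)\in\mathcal O_K\qquad(w\in h\cL).
\end{equation}

Let $\mathsf n_c(\zeta)$ count the $\Lambda_c$-orbits of primitive future-pointing isotropic $w\in h\cL$ with $\zeta(w)=\zeta$. Each orbit is weighted by the inverse of the order of its stabilizer, which is bounded. Then $\mathsf n_c(\zeta)$ is comparable to the number of caps of $S_c$ of radius $R(\zeta)$. Let $\bar{\mathsf n}(\zeta)$ be its average over $c\in\mathcal C$.

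Fix $u\in V'$ with $b(u,u)=\zeta$ and future-pointing projection to $W$. Let $\bT\subset\bH$ be its stabilizer, which is compact at all real places. By Witt's theorem, the vectors $u+w''$ with $w''\in V''$ and $\langle w'',w''\rangle=-\Tr\zeta$ represent the $\bH(K)_+$-orbits of future-pointing isotropic vectors with invariant $\zeta$. Put
\[
\Omega(w)=\{h\in\bH(\A): w\text{ is a primitive vector of }h\cL\}.
\]
Decomposing into double cosets of $\bT(K)$ and $U$ gives
\begin{equation}\label{eq:mass}
\mathsf n_c(\zeta)=\sum_{w''}\vol\big(\bT(K)\backslash\{h\in\Omega(u+w''):[h]=c\}\big).
\end{equation}

The set $\Omega(u+w'')$ is left $\bT(\A)$-invariant. The image of $\bT(\A)$ in $\mathcal C$ has index at most $2$. Indeed, for $m\ge3$ its spinor norm is surjective. For $m=2$ its spinor norms are the norms from a totally imaginary quadratic extension of $K$, and class field theory gives index at most $2$. Each $\bT(\A)$-orbit is spread evenly over a coset of this image. Therefore
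\begin{equation}\label{eq:spinor}
\mathsf n_1(\zeta)\le2\,\bar{\mathsf n}(\zeta).
\end{equation}

\emph{Step 3: Multiplying by a prime.} We claim that for each prime $p\nmid\Delta$,
\begin{equation}\label{eq:hecke}
\bar{\mathsf n}(p^2\zeta)\ge6^{-r}p^{m-1}\,\bar{\mathsf n}(\zeta).
\end{equation}
Use the vector $pu$ for $p^2\zeta$. It has the same stabilizer $\bT$. After summing \eqref{eq:mass} over $c$, it suffices to compare the volumes of $\bT(\A)\backslash\Omega(w)$ and $\bT(\A)\backslash\Omega(pw)$ for each $w=u+w''$ with $\Omega(w)\neq\emptyset$. Both sets are products over the rational primes, and their factors agree away from $p$.

At $p$, the ring $\Z_p[\beta]$ is a product of unramified discrete valuation rings. So $\cL\otimes\Z_p=\cL_p'\oplus\cL_p''$ according to $V'\oplus V''$, and $\cL'_p$ is a module over $\mathcal O_K\otimes\Z_p$ that is unimodular for $b$. Since $\Omega(w)\ne\emptyset$, we have $w''\in\cL_p''$, and $\zeta$ is integral at $p$. The map $h\mapsto h^{-1}u$ identifies the local factor of $\bT(\A)\backslash\bH(\A)$ with the quadric $\{x\in V'\otimes\Q_p:b(x,x)=\zeta\}$. Up to a constant, its invariant measure is the Leray measure $dx/d(b(x,x))$, with $\vol(\cL'_p)=1$. The factor for $w$ lies in $\{x\in\cL_p'\}$. The factor for $pw$ contains the set of $x$ such that $px$ is primitive in $\cL'_p$ at every prime of $K$ above $p$.

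Consider one such prime, with residue field $\mathbb F_q$. By Hensel's lemma, the primitive vectors on a quadric $b(x,x)=t$, with $t$ integral, have measure $q^{-m}$ times the number of nonzero solutions over $\mathbb F_q$. Since $m+1\ge3$ and $q\ge3$, this measure lies in $[1/2,2]$. Scaling by a uniformizer multiplies Leray measure by $q^{-(m-1)}$. So the first set has measure at most $2\sum_{i\ge0}q^{-i(m-1)}\le3$, and the second has measure at least $q^{m-1}/2$. Multiplying over the at most $r$ primes above $p$ proves \eqref{eq:hecke}.

\emph{Step 4: Summing over primes.} Put $a(\zeta)=\bar{\mathsf n}(\zeta)R(\zeta)^{m-1}/\vol(S)$. Since $R(p^2\zeta)=R(\zeta)/p$, \eqref{eq:hecke} says that $a(p^2\zeta)\gg a(\zeta)$ for $p\nmid\Delta$. By Step 1 and \eqref{eq:spinor},
\begin{equation}\label{eq:two}
\sum_{R(\zeta)\ge Y}a(\zeta)\ll\max_cv_{S_c}(Y),\qquad\int_Y^\infty v_S^\circ(y)\,dy\ll\sum_{R(\zeta)\ge Y}a(\zeta)R(\zeta).
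\end{equation}

Suppose $a(\zeta')\ne0$ and $R(\zeta')\ge Y$. By Step 2, the norm of $\Delta\zeta'$ is a nonzero integer of absolute value $\le\Delta^r$. If $a(\zeta'/p^2)\ne0$, then $p^{2r}$ divides this integer, by \eqref{eq:integral}. So the sum of $\log p$ over all such $p$ is at most $\log\Delta$. Substituting $\zeta'=p^2\zeta$, we obtain
\[
\sum_{R(\zeta)\ge Y}a(\zeta)\sum_{\substack{p\le R(\zeta)/Y\\ p\nmid\Delta}}\log p\ \ll\ \log\Delta\sum_{R(\zeta')\ge Y}a(\zeta').
\]
Chebyshev's bound gives $t\ll\log\Delta+\sum_{p\le t,\,p\nmid\Delta}\log p$ for $t\ge1$. Taking $t=R(\zeta)/Y$, we conclude that
\[
\sum_{R(\zeta)\ge Y}a(\zeta)R(\zeta)\ll Y\log\Delta\sum_{R(\zeta)\ge Y}a(\zeta).
\]
Together with \eqref{eq:two}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Theorem \ref{thm:vertical} with $j=1$ gives $v_S(Y)\ll1/Y$ for $Y\le\vol(S)^\epsilon$. This proves (1), and proves (2) in that range. Proposition \ref{prop:amplify} gives $\int_4^\infty v_S^\circ\ll\lv(S)$. As $v_S^\circ$ is nonincreasing, $v_S^\circ(Y)\ll\lv(S)/Y$. This proves (2) for $Y>\vol(S)^\epsilon$.

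It also proves (3) when $D_1(S)$ is bounded. Otherwise, let $Y_1\ge4$ be a small power of $D_1(S)$. Theorem \ref{thm:vertical} with $j=2$ gives $v_{S_c}(y)\ll y^{-2}$ for all $c$ and $y\le Y_1$. So the part of the integral below $Y_1$ is $O(1/Y)$. By Proposition \ref{prop:amplify}, the part above $Y_1$ is $O(\lv(S)/Y_1)$.
\end{proof}

\section{Effective estimates}
We now prove Theorems \ref{thm:joint} and \ref{thm:main}. Let $\|f\|\le1$. By \eqref{eq:unfold} and \eqref{eq:crofton}, we must bound $\int_MK_x(\nu_\Gamma-\lambda_k,\nu_S)\,dx$. We split $M$ at a height $Y\ge12$.

\paragraph{Step 1: The thick part.}
Lemma \ref{lem:count} gives $\int_Mn_S\ll1$. By Proposition \ref{prop:kernel} and Theorem \ref{thm:equi}, the region $y\le Y$ contributes $O(Y^{d-1}D(\Gamma)^{-\epsilon})$.

\paragraph{Step 2: The cusps.}
In the region $y>Y$, the term with $\lambda_k$ contributes $O(1/Y)$ by Lemma \ref{lem:count}(3). For the term with $\nu_\Gamma$, note that two planes containing the same isotropic vector never meet transversely. So pairs of tubes do not contribute, and Lemma \ref{lem:count}(2) gives
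\[
|K_x(\nu_\Gamma,\nu_S)|\ll y^{d}\,\big(v_\Gamma^\circ v_S^\circ+\tau_\Gamma v_S^\circ+\tau_Sv_\Gamma^\circ\big)(y/3),\qquad y=y(x).
\]
The volume element in a cusp is a multiple of $y^{-d}\,dy$. The contribution is therefore
\[
\ll\int_{Y/3}^\infty v_\Gamma^\circ v_S^\circ\,dy+\tau_\Gamma\int_{Y/3}^\infty v_S^\circ\,dy+\tau_S\int_{Y/3}^\infty v_\Gamma^\circ\,dy .
\]
The first term is $O(Y^{-1/2})$, by Theorem \ref{thm:cusp}(2) and \eqref{eq:geod}. The second vanishes unless $\Gamma$ is noncompact, and then $\dim S\le d-2$. It is $O(1/Y+E(\Gamma,S))$, by Theorem \ref{thm:cusp}(1) and (3), or by \eqref{eq:geod} if $S=\gamma_T$. In the same way, the third is $O(1/Y+E(S,\Gamma))$.

\paragraph{Step 3: Proof of the main theorem.}
The total error is $O(Y^{d-1}D(\Gamma)^{-\epsilon}+Y^{-1/2}+E)$. Taking $Y-12$ to be a small power of $D(\Gamma)$ proves Theorem \ref{thm:joint}. If $f$ depends only on the base point, we get \eqref{eq:main1}.

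The case $f=1$ shows that the normalizing factors of $I(\Gamma,S)$ in \eqref{eq:main1} and \eqref{eq:main2} have ratio $1+O(D(\Gamma)^{-\epsilon}+E)$. Theorem \ref{thm:equi} lets us replace $\vol_S^1$ by $\vol_M^1$ at a cost of $O(D(S)^{-\epsilon})$. This gives \eqref{eq:main2}. \qed

\section{Counterexamples}
Let $M$ be noncompact. We first justify Remark \ref{rmk:max}.

\begin{Prop}\label{prop:max}
A maximal geodesic submanifold of dimension $m\le d-2$ has $m\le(d-1)/2$.
\end{Prop}
\begin{proof}
Use the notation of \S\ref{sec:heights}. If $0\ne v\in V''$, then $v^\perp$ is a special hyperplane that strictly contains $W$. So maximality forces $V''=0$. Then $r(m+1)=d+1$, and $r\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape}]
(1) Here constants may depend on $N$. Let $\tilde\Gamma\cap\tilde N=\ell$ be the given geodesic. The special plane $\tilde N$ contains a rational isotropic vector, so its eigenvalue is rational, and $\tilde N$ is defined over $\Q$. Its quotient $\bar N$ by the orientation-preserving part of its stabilizer is thus a cusped arithmetic manifold of dimension $\ge3$. A lift of $S$ in $\tilde N$ defines a hypersurface $\bar S$ of $\bar N$ with $D(\bar S)=\vol(\bar S)\ge\vol(S)$.

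Take a unit segment of $\ell$ at height about $Y$. Take a bump function $F\ge0$, of fixed shape, on the hyperplanes of $\tilde N$ that cross this segment transversely. Lemma \ref{lem:local} and Theorem \ref{thm:equi}, applied in $\bar N$, give
\[
\nu_{\bar S}(F)=\lambda_{d-k}(F)+O\big(Y^d\vol(S)^{-\epsilon}\big).
\]
So there are $\gg\lv(S)$ disjoint unit segments of $\ell$ inside the horoball, each crossed by $\gg\vol(S)$ lifts of $S$ lying in $\tilde N$.

Each of these lifts meets $\tilde\Gamma$ transversely, because $\tilde\Gamma\cap\tilde N=\ell$. The resulting pairs are inequivalent under $\Pi$. Indeed, an element of $\Pi$ that sends one crossing point to another preserves the horoball and the height. It therefore fixes that point, and is trivial. This proves (1).

(2) Fix $j$. By Lemma \ref{lem:height}, the lifts of geodesic submanifolds of volume $\le j$ form a locally finite family. Choose a rational timelike vector $x$ on none of them. Every geodesic submanifold with a lift through $x$ has $D>j$.

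Let $\ell$ be the span of $x$ and a rational isotropic vector. Choose a rational splitting $\ell^\perp=W_1\oplus W_2$ with $\dim W_1=k-1$ and $\dim W_2=d-k$. The planes $\tilde\Gamma=\ell\oplus W_1$ and $\tilde N=\ell\oplus W_2$ satisfy the hypothesis of (1). Fix $W_2$. There are infinitely many choices of $W_1$, so we can make $\vol(\Gamma)$ as large as we wish without changing $N$.

For large $B$, the vectors $v\in\cL\cap\tilde N\cap x^\perp$ with $0<|v|\le B$ define $\gg_NB$ distinct planes $\tilde N\cap v^\perp$ through $x$. Each is the kernel of $\langle\cdot,v\rangle v+q\,\mathrm{pr}_{\tilde N^\perp}$, for a fixed integer $q>0$ clearing denominators. So each has height $O_N(B^2)$. By Lemma \ref{lem:height}, one of them is a lift of a submanifold $S$ with $\lv(S)\asymp_N\log B$.

Take $\log B=\vol(\Gamma)^{1+\eta/2}$. If $\vol(\Gamma)$ is large enough, then $\lv(S)\le\vol(\Gamma)^{1+\eta}$, and (1) gives $|I(\Gamma,S)|\ge j\vol(\Gamma)\vol(S)$. Call this pair $(\Gamma_j,S_j)$. By \eqref{eq:unfold} and Lemma \ref{lem:count}(1), a fixed compact set contains $O(\vol(\Gamma_j)\vol(S_j))$ intersection points. Its $I^1(\Gamma_j,S_j)$-measure is thus $O(1/j)$.
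\end{proof}

\end{document}
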